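\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\bO}{\widetilde{\mathrm{b0}}}
\newcommand{\bI}{\widetilde{\mathrm{bI}}}

\title[Singular fibers and their universal complex]
{Singular fibers of stable maps of $3$-manifolds with boundary:
a short route to the cobordism invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We reprove the results of Saeki and Yamamoto on the singular fibers of
stable maps from $3$-manifolds with boundary to surfaces: their
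classification, the cohomology of their universal complex in degrees $0$
and $1$, and the resulting cobordism invariants of Morse functions.
The fibers are classified by matchings of at most eight half-edges.
The cohomology is then found without the incidence table of the fibers,
by using the birth of a circle, the cutting of a loop, and two cusps.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth map $f\co M \to N$, where $\partial N=\emptyset$ and $M$
is allowed to have boundary. Following \cite{Saeki04}, we distinguish the
\emph{level set} $f^{-1}(q)$ of a point $q\in N$ from the \emph{fiber} over
$q$, which is the germ of $f$ along that set. The fibers of $f$ over $q$ and
of $f'$ over $q'$ are \emph{$C^\infty$ equivalent} if
$f'\circ\Phi=\varphi\circ f$ for some diffeomorphism
$\varphi\co(U,q)\to(U',q')$ of open neighborhoods and some diffeomorphism
$\Phi\co f^{-1}(U)\to f'^{-1}(U')$. Using homeomorphisms instead, one gets
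\emph{$C^0$ equivalence}. The map $f$ is \emph{stable} if all maps close to
it in the Whitney $C^\infty$ topology differ from it by diffeomorphisms of
$M$ and $N$.

Fibers of stable maps of closed $3$-manifolds into the plane were studied
by Kushner, Levine and Porto \cite{KLP}. Saeki \cite{Saeki04,Saeki06}
organized singular fibers into a cochain complex whose cohomology yields
cobordism invariants. Saeki and Yamamoto \cite{SY} carried this out for
$3$-manifolds with boundary. They listed the fibers, referring to the method
of \cite{Saeki04} for the proof, and determined the incidences between $18$
classes of codimension one and $160$ classes of codimension two. From this
table they computed the cohomology and obtained a non-trivial cobordism
invariant of Morse functions on compact surfaces with boundary. They later
proved that this invariant is complete \cite{SY2}. Wrazidlo \cite{W}
expressed it through the Euler characteristic and the boundary critical
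points, and computed the cobordism groups in all dimensions. For a recent
use of the list of fibers, see Iwakura \cite{Iwakura}.

In this paper, we give short proofs of the classification
\cite[Proposition~2.6 and Corollary~2.7]{SY}, of the cohomology computations
\cite[Propositions~4.7 and 4.8]{SY}, and of the final result on cobordism
invariants \cite[Corollary~4.9]{SY}. The only input from singularity theory
is the standard description of stable maps by normal forms. The main
simplification is that the incidence table is never needed. Each generating
cocycle counts something evident: interior critical points, boundary
critical points, or the jumps of $\lfloor n/2\rfloor$, where $n$ is the
number of components of a regular level set. To see that there are no other
classes, we cut loops open at the boundary, which reduces all fibers
containing a saddle to a single one.

Several ingredients are borrowed. Assembling a fiber from normal forms and
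trivial pieces is the method of \cite[Chapter~3]{Saeki04}. Encoding a
critical level by a graph with additional data is familiar from the theory
of atoms \cite{BF,HP}. Counting components of regular level sets also goes
back to \cite{Saeki04}; the vanishing of the invariant $\gamma$ below is
derived in \cite{SY} from the argument of \cite[Lemma~14.1]{Saeki04}.

The fibers are classified in \S2. In \S3 we prove parity relations among
them, and in \S4 we compute the cohomology and the invariants.

All manifolds and maps are of class $C^\infty$ unless stated otherwise. We
write $S(f)$ for the set of points where $df$ is not surjective, and $|A|$
for the cardinality of a finite set $A$. Statements of \cite{SY} are
numbered as in its arXiv version.

\section{Classification of singular fibers}

In this section and the next, $M$ is a $3$-manifold, possibly with boundary,
and $N$ is a surface without boundary. A \emph{singular point} of
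$f\co M\to N$ will mean a point of $S(f)\cup S(f|_{\partial M})$. Near the
other points, $f$ has the form $(x,y,z)\mapsto(x,y)$. Here and below,
coordinates at a boundary point are chosen so that $M=\{z\geq0\}$.

\begin{table}[ht]
\centering
\begin{tabular}{lllc}
\hline
position & type & $g$ & valence\\
\hline
interior & definite fold & $y^2+z^2$ & $0$\\
 & indefinite fold & $y^2-z^2$ & $4$\\
 & cusp & $y^3+xy-z^2$ & $2$\\
\hline
boundary & boundary definite fold & $y^2+z$ & $0$\\
 & boundary indefinite fold & $y^2-z$ & $2$\\
 & boundary cusp & $y^3+xy+z$ & $1$\\
 & definite $\Sigma^{2,0}_{1,0}$ point & $y^2+xz+z^2$ & $0$\\
 & indefinite $\Sigma^{2,0}_{1,0}$ point & $y^2+xz-z^2$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{The normal forms $(x,y,z)\mapsto(x,g)$}
\label{tab:forms}
\end{table}

We use the word \emph{fold} for all four types in Table~\ref{tab:forms} in
which $g$ does not involve $x$. The singular points near a fold form the
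$x$-axis, which we call its \emph{fold curve}. We quote the following
characterization, in the form recalled in \cite[\S2]{SY}.

\begin{prop}[Shibata \cite{Shibata}, Martins and Nabarro \cite{MN}]
\label{prop:stable}
A proper map $f\co M\to N$ is stable if and only if the following hold.
\begin{enumerate}
\item At each singular point, $f$ has one of the forms in
Table~\textup{\ref{tab:forms}} in suitable source and target coordinates.
\item A level set contains at most two singular points. If it contains two,
then both are folds, and their fold curves have transverse images.
\end{enumerate}
\end{prop}

The branches of a level set issuing from a point are the \emph{half-edges}
at that point, and their number is its \emph{valence}. The four half-edges
at an indefinite fold form two \emph{opposite} pairs, one on each of the
lines $y=\pm z$. Two of them that are not opposite are \emph{adjacent}.
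A component of a level set without singular points is \emph{regular}; it is
a circle or an arc.

\begin{dfn}
A \emph{diagram} consists of
\begin{enumerate}
\item at most one point of any type in Table~\ref{tab:forms}, or two folds,
together with their half-edges and opposite pairs;
\item a \emph{matching}, that is, a collection of disjoint pairs of
half-edges, which need not cover all half-edges;
\item a number of regular circles and a number of regular arcs.
\end{enumerate}
An isomorphism of diagrams is required to preserve all these data.
\end{dfn}

Each fiber of a proper stable map has a diagram. Two half-edges are matched
if they are the ends of an arc of non-singular points in the level set. An
unmatched half-edge runs to a non-singular point of $\partial M$, which we
call a \emph{free end}.

\begin{thm}\label{thm:class}
Every diagram belongs to a fiber of a proper stable map of a $3$-manifold
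into a surface. For two such fibers, the following are equivalent:
\begin{enumerate}
\item[(a)] they are $C^\infty$ equivalent;
\item[(b)] they are $C^0$ equivalent;
\item[(c)] their diagrams are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
We first observe that the normal forms of two folds $p_1,p_2$ on one level
set can be taken simultaneously. Let $t_i$ be the second target coordinate
of a normal form $(x,g_i)$ at $p_i$. By transversality, $(t_1,t_2)$ is a
coordinate system on the target, and for $j\neq i$ the function
$t_j\circ f$ can replace the coordinate $x$ at $p_i$. Thus
\begin{equation}\label{eq:two}
f=(g_1(y,z),x)\ \text{ near }p_1,\qquad
f=(x,g_2(y,z))\ \text{ near }p_2 .
\end{equation}

\emph{Existence.} For each point of a given diagram, take its normal form
(or \eqref{eq:two}, if there are two points) on the tube $y^2+z^2\leq1$.
The wall $y^2+z^2=1$ meets the level set of $0$ transversely, once on each
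half-edge, and away from $z=0$ in the boundary cases. Hence, over a small
open disk $D\ni0$, the wall consists of one copy of $D$ for each half-edge,
with a collar on which the map is the projection $D\times[0,1)\to D$. Glue
matched copies by the identity of $D$, and leave the others as boundary. Add
a trivial circle or interval bundle over $D$ for each regular component. The
resulting proper map to $D$ is stable by Proposition~\ref{prop:stable} and
has the given diagram. We call it the \emph{model} of the diagram.

Clearly (a) implies (b).

\emph{\textup{(b)} implies \textup{(c)}.} A $C^0$ equivalence preserves the
boundary and the valence of every point. These determine the types, as
follows. The interior folds are the interior points of valence other than
$2$. Their remaining limit points are the cusps in the interior and the
$\Sigma^{2,0}_{1,0}$ points on the boundary. Among the other boundary
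points, the folds are those of valence other than $1$, and the cusps are the
remaining limit points of these folds. Within each group, the valence
determines the type. Next, near an indefinite fold, the local level sets
through the points of the fold curve form the set $\{y^2=z^2\}$, whose germ
is therefore preserved. Its complement has four local components, and two
half-edges are adjacent exactly when they lie in the closure of the same
one. So opposite pairs are preserved. The matching and the regular
components are evidently preserved.

\emph{\textup{(c)} implies \textup{(a)}.} Let $f,f'$ be the two maps and
$L,L'$ the level sets. By Ehresmann's theorem for manifolds with boundary,
regular components contribute trivial bundles, so we may discard them. Take
normal forms for both maps, numbering the singular points according to the
given isomorphism. This isomorphism then permutes the half-edges of each
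normal form, preserving opposite pairs. Any such permutation is induced by a
change of the coordinates $(y,z)$ taking $g$ to $\pm g$. Indeed, use the
eight signed permutations of $(y,z)$ at an indefinite fold, $z\mapsto-z$ at
a cusp, and $y\mapsto-y$ at a boundary point of valence $2$. A minus sign is
absorbed by reversing the corresponding target coordinate, and also the
coordinate $x$ at the other singular point if there is one. These reversals
move no half-edge.

Identify the targets by the coordinates so obtained. At each singular point
$p$ of $L$ we now have a diffeomorphism germ $\Phi_p$ with
$f'\circ\Phi_p=f$ that induces the given map of half-edges. Choose such a
germ also at each free end $p$, using the form $(x,y,z)\mapsto(x,y)$. Regard
$L$ as a graph with all these points $p$ as vertices. The germs $\Phi_p|_L$
extend to a homeomorphism $h\co L\to L'$ that is a diffeomorphism on each
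open edge.

In each open edge choose a compact arc $J$ so large that $h$ is given by the
$\Phi_p$ on the rest of the edge and near $\partial J$. Extend a parameter
of $h(J)$ to a function $u'$ near $h(J)$. Since $f'$ is a submersion there,
$(f',u')$ is a chart on a neighborhood of $h(J)$. By a partition of unity,
extend $u'\circ h$ to a function $u$ near $J$ that equals $u'\circ\Phi_p$
near the two ends of $J$. Then $(f',u')^{-1}\circ(f,u)$ is a local
diffeomorphism near $J$, extends $h$, and agrees with the $\Phi_p$ near
$\partial J$. Together, these maps define a local diffeomorphism $\Phi$ near
$L$ with $f'\circ\Phi=f$ and $\Phi|_L=h$. Being injective on the compact set
$L$, it maps a neighborhood of $L$ diffeomorphically onto one of $L'$. As
$f$ and $f'$ are proper, these neighborhoods contain the preimages of a
small disk, and (a) follows.
\end{proof}

In particular, every fiber is equivalent to its model. So \emph{the nearby
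level sets are obtained by replacing the piece at each singular point with a
nearby level set of its normal form, and joining the ends as before}. A
diagram with no singular point occurs over an open subset of the target, one
with a single fold along a curve, and any other at isolated points. The
\emph{codimension} of the fiber is accordingly $0$, $1$ or $2$.

\begin{table}[ht]
\centering
\begin{tabular}{clll}
\hline
$\mu$ & singular point & matched half-edges & the two sides\\
\hline
$2$ & definite fold & & $\emptyset$,\quad $S^1$\\
$3$ & indefinite fold & two adjacent pairs & $S^1$,\quad $S^1\sqcup S^1$\\
$4$ & indefinite fold & one adjacent pair & $I$,\quad $I\sqcup S^1$\\
$5$ & indefinite fold & none & $I\sqcup I$,\quad $I\sqcup I$\\
$6$ & boundary definite fold & & $\emptyset$,\quad $I$\\
$7$ & boundary indefinite fold & one pair & $I$,\quad $S^1$\\
$8$ & boundary indefinite fold & none & $I$,\quad $I\sqcup I$\\
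$9$ & indefinite fold & two opposite pairs & $S^1$,\quad $S^1$\\
$10$ & indefinite fold & one opposite pair & $I$,\quad $I$\\
\hline
\end{tabular}
\medskip
\caption{The fibers $\bI^\mu$ and the regular level sets on their two sides,
where $I$ is an arc}
\label{tab:one}
\end{table}

\begin{cor}\label{cor:list}
Up to $C^\infty$ or $C^0$ equivalence, and apart from regular components,
the fibers with singular points are the following:
\begin{enumerate}
\item the nine fibers $\bI^\mu$ of codimension one in
Table~\textup{\ref{tab:one}};
\item the $45$ disjoint unions of $\bI^\mu$ and $\bI^\nu$,
$2\leq\mu\leq\nu\leq10$;
\item $29$ connected fibers with two folds;
\item six fibers with one singular point that is not a fold.
\end{enumerate}
\end{cor}

\begin{proof}
We list the diagrams. A single point of valence $0$ or $1$ has one matching,
a point of valence $2$ has two, and an indefinite fold has the five shown in
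Table~\ref{tab:one}. This gives (1) and (4). Suppose that there are two
folds, joined by $k$ edges. The case $k=0$ is (2). For $k>0$, each fold is
indefinite, either interior or on the boundary.

If $k=1$, an interior fold has no loop, a loop on adjacent half-edges, or a
loop on opposite half-edges. With the boundary fold this makes four
possibilities for each point, and $10$ unordered pairs.

If $k=2$, the two remaining half-edges of an interior fold are adjacent or
opposite, and matched or not. With the boundary fold this makes five
possibilities. Each has a symmetry exchanging the two connecting half-edges,
so the diagrams correspond to the $15$ unordered pairs.

If $k=3$ or $4$, both folds are interior. For $k=3$, regard the two
unmatched half-edges as a distinguished fourth edge. Each fold divides the
four edges into two opposite pairs, and the two divisions are equal or
different. This is the only invariant, since the permutations fixing one
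edge permute the three possible divisions arbitrarily. The total is
$10+15+2+2=29$.
\end{proof}

\begin{rem}
This is the list given by pictures in \cite[Proposition~2.6]{SY}; only the
fibers of codimension one will need names here. If $f|_{\partial M}$ has no
singular point on a level set, the diagram can be read from the
diffeomorphism type of that subset of $M$, which detects isolated points,
crossings with their tangent lines, cuspidal points and end points. Two such
fibers are therefore $C^\infty$ equivalent exactly when their level sets are
diffeomorphic, as is also stated there.
\end{rem}

\section{Co-existence of singular fibers}

Let $\bI^\mu_o$ and $\bI^\mu_e$ be the classes of fibers consisting of
$\bI^\mu$ and an odd, respectively even, number of regular components. A
\emph{weight} is a $\Z_2$-valued function on these $18$ classes. We write it
as the sum of the classes on which it equals $1$, and abbreviate
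$\bI^\mu_o+\bI^\mu_e$ to $\bI^\mu$. Put
\begin{align*}
\alpha&=\bI^2+\bI^3+\bI^4+\bI^5+\bI^9+\bI^{10},&
\beta&=\bI^6+\bI^7+\bI^8,\\
\gamma&=\bI^2_o+\bI^3_e+\bI^4_e+\bI^6_o+\bI^8_e,&
\eta&=\bI^2+\bI^3+\bI^4+\bI^6+\bI^8 .
\end{align*}

\begin{lem}\label{lem:meaning}
Consider a fiber of codimension one, and let $n$ denote the number of
components of a nearby regular level set. Then $\alpha=1$ exactly when the
fold is interior, and $\beta=1$ exactly when it lies on the boundary.
Furthermore, $\eta$ and $\gamma$ are the jumps modulo $2$ of $n$ and of
$\lfloor n/2\rfloor$, respectively, across the fiber.
\end{lem}

\begin{proof}
Everything is read from Table~\ref{tab:one}. The number $n$ changes by one
for $\mu=2,3,4,6,8$, and is unchanged otherwise. When it changes,
$\lfloor n/2\rfloor$ changes if and only if the smaller value of $n$ is odd.
If the fiber has $r$ regular components, that value is $r$ for $\mu=2,6$,
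and $r+1$ for $\mu=3,4,8$.
\end{proof}

Suppose that the fiber over $q$ has codimension two. The singular values
near $q$ form finitely many arcs issuing from $q$, which we call
\emph{rays}. There is one for each branch of $S(f)$ or $S(f|_{\partial M})$
issuing from a point of $f^{-1}(q)$, and each ray carries one class of
codimension one. A weight is \emph{balanced} at the fiber if its values on
the rays add up to zero.

\begin{lem}\label{lem:balanced}
The weights $\beta,\gamma,\eta$ are balanced at every fiber of codimension
two. The weight $\alpha$ is balanced at such a fiber if and only if the
fiber has no $\Sigma^{2,0}_{1,0}$ point.
\end{lem}

\begin{proof}
The jumps of $n$, or of $\lfloor n/2\rfloor$, along a small circle around
$q$ add up to zero. This settles $\eta$ and $\gamma$. The weights $\alpha$
and $\beta$ count the branches of $S(f)$ and of $S(f|_{\partial M})$. By the
normal forms, both sets are smooth curves. The second has no end points,
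while the end points of the first are the $\Sigma^{2,0}_{1,0}$ points, and a
fiber contains at most one of these.
\end{proof}

Now let $V$ be a compact surface, possibly with boundary, and let $W=\R$ or
$S^1$. A map $f\co V\to W$ is a \emph{stable Morse function} if it has no
critical point on $\partial V$, and the critical points of $f$ and
$f|_{\partial V}$ are non-degenerate and have distinct values. At each of
these values $q$, the \emph{suspension} $f\times\id_\R$ has a fiber of
codimension one over $(q,0)$. For a weight $c$, let $c(f)\in\Z_2$ be the sum
of its values on these fibers.

\begin{lem}\label{lem:Morse}
For every stable Morse function $f\co V\to W$, we have
\[
\alpha(f)=|S(f)|\bmod 2,\qquad \beta(f)=\gamma(f)=\eta(f)=0 .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:meaning}, $\alpha(f)$ and $\beta(f)$ count the critical
points of $f$ and of $f|_{\partial V}$. The latter number is even, because
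local maxima and minima alternate on each boundary circle. Finally,
$\eta(f)$ and $\gamma(f)$ are the total jumps of $n$ and
$\lfloor n/2\rfloor$ around the circle $S^1$ or $\R\cup\{\infty\}$, where
$n=0$ near $\infty$.
\end{proof}

\section{Universal complex}

We recall the two complexes of \cite[\S4.1]{SY}. Two fibers of proper stable
maps of $3$-manifolds into surfaces are \emph{$\rho(2)$-equivalent} if they
become $C^0$ equivalent after regular components are added to both, the two
numbers added having the same parity. By Theorem~\ref{thm:class}, a class is
given by the singular part of the diagram and the parity of the number of
regular components. In codimension zero there are two classes, $\bO_o$ and
$\bO_e$.

Let $C^\kappa$ be the $\Z_2$-vector space with basis the classes of
codimension $\kappa$, identified with the space of functions on these
classes. Thus $C^1$ is the space of weights. The coboundary of $d\in C^0$
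assigns to a fiber of codimension one the sum of the values of $d$ on its
two sides. The coboundary of $c\in C^1$ assigns to a fiber of codimension
two the sum of the values of $c$ on its rays. This is the \emph{universal
complex} $\mathcal C(b\mathcal S_{\mathrm{pr}}(3,2),\rho_{3,2}(2))$; we
denote its cohomology by $H^*(b\mathcal S)$.

A fiber is \emph{admissible} if the map is a submersion at its boundary
points, that is, if it has no $\Sigma^{2,0}_{1,0}$ point. Keeping only
admissible fibers gives the complex
$\mathcal C(\mathcal{AS}_{\mathrm{pr}}(3,2),\rho_{3,2}(2))$, with cohomology
$H^*(\mathcal{AS})$. The two complexes have the same $C^0$ and $C^1$. By
Corollary~\ref{cor:list}, their spaces $C^2$ have dimensions $160$ and
$154$, but the next proof does not use the list in codimension two.

\begin{thm}\label{thm:coh}
Both $H^0(b\mathcal S)$ and $H^0(\mathcal{AS})$ are isomorphic to $\Z_2$,
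with generator $[\bO_o+\bO_e]$. Furthermore,
\begin{enumerate}
\item $H^1(\mathcal{AS})\cong\Z_2\oplus\Z_2\oplus\Z_2$, with basis
$[\alpha],[\beta],[\gamma]$;
\item $H^1(b\mathcal S)\cong\Z_2\oplus\Z_2$, with basis $[\beta],[\gamma]$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:meaning} gives $\delta\bO_o=\delta\bO_e=\eta\neq0$. This
determines $H^0$ and shows that $\eta$ spans the coboundaries in $C^1$.

By Lemma~\ref{lem:balanced}, $\alpha,\beta,\gamma,\eta$ are cocycles of the
admissible complex. They are linearly independent: only $\gamma$
distinguishes $\bI^2_o$ from $\bI^2_e$, and the values of
$\alpha,\beta,\eta$ on the types $\mu=2,7,8$ are
\begin{equation}\label{eq:basis}
(1,0,0),\qquad(0,1,1),\qquad(1,0,1).
\end{equation}
Let $c$ be any cocycle of the admissible complex. We show that it lies in
their span by testing it on a few admissible diagrams, all of which occur by
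Theorem~\ref{thm:class}.

\emph{Birth of a circle.} Adding $\gamma$ if necessary, we may assume that
$c(\bI^2_o)=c(\bI^2_e)$. Consider the disjoint union of $\bI^\mu$ and a
definite fold. The two rays along which this definite fold persists have
equal weights. On one of the other two rays it disappears, and on the other
it becomes a regular circle. Hence $c(\bI^\mu_o)=c(\bI^\mu_e)$ for every
$\mu$; call this value $c_\mu$. Since the vectors \eqref{eq:basis} form a
basis of $\Z_2^3$, we may add a combination of $\alpha,\beta,\eta$ to
arrange that
\[
c_2=c_7=c_8=0 .
\]
It remains to prove that $c=0$.

\emph{Cutting a loop.} Take a diagram with a single indefinite fold and a
matched pair of half-edges. Insert a boundary indefinite fold into the loop
formed by that pair. The two rays along which the boundary fold persists
have weight $c_7$ or $c_8$, which is zero. On the other two rays, the
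boundary fold is replaced by
\[
\{y^2-z=t,\ z\geq0\}.
\]
For $t<0$ this is an arc missing the boundary, and we recover the original
diagram. For $t>0$ it is a pair of arcs ending on the boundary, and we get
the original diagram with the loop cut open. So cutting a loop does not
change the weight. Cutting all loops leads to $\bI^5$, and therefore
\[
c_3=c_4=c_5=c_9=c_{10}.
\]

\emph{The two cusps.} In the normal form of a cusp or a boundary cusp, the
singular points form the curve $x=-3y^2$, $z=0$, along which
$\partial^2g/\partial y^2=6y$ changes sign. So there are two rays, one
carrying a definite fold and the other an indefinite fold, both interior or
both on the boundary. A fiber with a cusp thus gives $c_5=c_2=0$, and a
fiber with a boundary cusp shows that $c_6$ equals $c_7$ or $c_8$. Hence
$c=0$, which proves (1).

A cocycle of the full complex is also a cocycle of the admissible one. By
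Lemma~\ref{lem:balanced}, a combination of $\alpha,\beta,\gamma,\eta$ is
balanced at the fibers with a $\Sigma^{2,0}_{1,0}$ point exactly when it
does not involve $\alpha$. This proves (2).
\end{proof}

The other representatives of $[\beta]$ and $[\gamma]$ displayed in \cite{SY}
are $\beta+\eta$ and $\gamma+\eta$.

\begin{dfn}
Stable Morse functions $f_i\co V_i\to W$, $i=0,1$, are
\emph{$\mathcal{AS}_{\mathrm{pr}}$-cobordant} if there are a compact
$3$-manifold $X$ with corners and a map $F\co X\to W\times[0,1]$ with the
following properties. The boundary of $X$ is $V_0\cup Q\cup V_1$, with
corners along $\partial Q=\partial V_0\sqcup\partial V_1$. We have
$F^{-1}(W\times\{i\})=V_i$, and $F=f_i\times\id$ on a collar of $V_i$.
Finally, all fibers of $F$ over $W\times(0,1)$ are admissible fibers of
stable maps.
\end{dfn}

In \cite{SY}, a class $[c]\in H^1$ is pulled back by suspension to a class
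$s_{1*}[c]$ for functions on surfaces. The invariant induced by $s_{1*}[c]$
sends $f$ to the class in $H_0(W;\Z_2)=\Z_2$ of the set of critical values
whose fibers have weight $1$. This is our $c(f)$.

\begin{cor}\label{cor:main}
Let $W=\R$ or $S^1$, and consider stable Morse functions from compact
surfaces with boundary to $W$.
\begin{enumerate}
\item The class $s_{1*}[\alpha]$ induces a non-trivial
$\mathcal{AS}_{\mathrm{pr}}$-cobordism invariant, namely the number of
interior critical points modulo $2$.
\item The invariants induced by $s_{1*}[\beta]$ and $s_{1*}[\gamma]$ vanish
identically.
\end{enumerate}
\end{cor}

\begin{proof}
Lemma~\ref{lem:Morse} gives (2) and the formula in (1). If $F$ is an
$\mathcal{AS}_{\mathrm{pr}}$-cobordism between $f_0$ and $f_1$, then $S(F)$
is a compact $1$-manifold with boundary $S(f_0)\sqcup S(f_1)$. Hence
$|S(f_0)|\equiv|S(f_1)|\pmod 2$. On the unit disk, the functions $x$ and
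$x^2+y^2+x$ are stable Morse functions with no and with one interior
critical point, respectively. For $W=S^1$, compose them with an embedding
$\R\to S^1$.
\end{proof}

\begin{rem}
The proof of Corollary~\ref{cor:main} uses only the normal forms and
Table~\ref{tab:one}; Theorem~\ref{thm:coh} shows that $H^1$ yields no
further invariant. For $W=\R$, Morse's formula for manifolds with boundary
turns $|S(f)|\bmod 2$ into Wrazidlo's expression
$\chi(V)-\chi_+[f]\bmod 2$ in \cite{W}, where $\chi_+[f]$ is the signed
number of critical points of $f|_{\partial V}$ at which $f$ increases
inwards.
\end{rem}

\end{document}
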